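\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\Om}{\Omega}
\newcommand{\M}{\mathcal{M}}
\newcommand{\leqs}{\leqslant}
\newcommand{\geqs}{\geqslant}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\End}{\operatorname{End}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{deff}{Definition}
\newtheorem*{rem*}{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{hyp}[thm]{Hypothesis}

\begin{document}

\title[Minimal base sizes of primitive groups]{Gaps between the minimal base sizes of a primitive group}
\author{Claude}
\date{Autonomous unpublished manuscript}

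\begin{abstract}
A base for a finite permutation group $G$ is minimal if none of its proper subsets is a base. Let $\M(G)$ be the set of sizes of the minimal bases for $G$, so that the least member of $\M(G)$ is the base size $b(G)$. Dalla Volta, Mastrogiacomo and Spiga showed that every non-empty finite set of positive integers is of the form $\M(G)$. They conjectured that some such set, not containing $1$, does not arise from any primitive group.

We prove this conjecture by establishing an interpolation theorem. There is an absolute constant $c$ such that if $G$ is primitive with $b(G)\geqs c$, and $s<t$ are consecutive members of $\M(G)$, then $t\leqs cs^2/b(G)$. In particular, no primitive group has $\M(G)=\{s,t\}$ with $s\geqs c$ and $t>cs$. The proof combines a substitution argument of Tarski with the solution of Pyber's base size conjecture, and it uses fixed point ratios to control field automorphisms.
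\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{s:intro}

Let $G\leqs\Sym(\Om)$ be a permutation group on a finite set. A subset of $\Om$ is a \emph{base} if only the identity of $G$ fixes each of its points, and the \emph{base size} $b(G)$ is the least size of a base. For primitive groups, the order of magnitude of $b(G)$ is now well understood. Cameron's conjecture on almost simple groups was proved by Burness and his coauthors (see \cite{BLS}), and Pyber's conjecture that $b(G)=O(\log|G|/\log|\Om|)$ was proved by Duyan, Halasi and Mar\'oti \cite{DHM}, building on the work of several authors.

Much less is known about the other bases of a group. An ordered base is \emph{irredundant} if none of its points is fixed by the pointwise stabiliser of the earlier ones. These are the bases produced by the usual algorithms, and Cameron and Fon-Der-Flaass \cite{CF} related them to matroids. Asking for irredundancy in every order leads to the following notion.

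\begin{deff}
A base for $G$ is \emph{minimal} if no proper subset of it is a base. We write $\M(G)$ for the set of sizes of the minimal bases for $G$. Two members $s<t$ of $\M(G)$ are \emph{consecutive} if no member of $\M(G)$ lies strictly between them.
\end{deff}

The least member of $\M(G)$ is $b(G)$. For primitive groups, upper bounds on the largest member follow from work of Gill, Lod\`a and Spiga \cite{GLS}, Kelsey and Roney-Dougal \cite{KRD}, and Gill and Liebeck \cite{GL}. Here we are concerned with what lies between the two extremes.

Cameron observed that the sizes of the irredundant bases of any permutation group form an interval (see \cite{DMS}). Minimal bases behave differently: Dalla Volta, Mastrogiacomo and Spiga \cite{DMS} proved that every non-empty finite set of positive integers is $\M(G)$ for some permutation group $G$. Their groups are intransitive in general. A transitive group with a base of size $1$ is regular, and they conjectured that this is not the only restriction in the primitive case.

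\begin{conj*}[Dalla Volta, Mastrogiacomo and Spiga \cite{DMS}]
There is a non-empty finite set $X$ of integers greater than $1$ such that $X\neq\M(G)$ for every finite primitive permutation group $G$.
\end{conj*}

The same authors made a parallel conjecture about intervals and irredundant bases. That one was disproved by Mastrogiacomo \cite{Mas}, who showed that every interval of integers greater than $1$ is the set of irredundant base sizes of a primitive group. In this paper we show that the conjecture for minimal bases is true. We deduce it from the following theorem, which bounds every gap in $\M(G)$ once the base size is large.

\begin{theorem}\label{t:main}
There is an absolute constant $c$ with the following property. If $G$ is a finite primitive permutation group with $b(G)\geqs c$, and $s<t$ are consecutive members of $\M(G)$, then
\[
t\leqs \frac{c\,s^2}{b(G)}.
\]
\end{theorem}

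So we always have $t\leqs s^2$ for these groups, and the second smallest member of $\M(G)$, if there is one, is at most $c\,b(G)$. The latter statement gives the following.

\begin{corollary}\label{c:main}
If $s\geqs c$ and $t>cs$, then there is no finite primitive group $G$ with $\M(G)=\{s,t\}$. In particular, the conjecture of Dalla Volta, Mastrogiacomo and Spiga is true.
\end{corollary}

\begin{rem*}
We make three comments on these statements.
\begin{itemize}
\item[(a)] The sets in Corollary~\ref{c:main} are as small as possible, because the natural action of $S_{s+1}$ gives $\M(G)=\{s\}$.
\item[(b)] The largest member of $\M(G)$ cannot be bounded in terms of $b(G)$. Let $f$ be a product of distinct primes $\ell_1,\ldots,\ell_r$ and let $G={\rm A\Gamma L}_d(2^f)$, so $b(G)=d+2$. Let $e_1,\ldots,e_d$ be a basis of the natural module and let $\mu_i$ generate the subfield of order $2^{\ell_i}$. Then $\{0,e_1,\ldots,e_d,\mu_1e_1,\ldots,\mu_re_1\}$ is a base, and every base inside it contains all $r$ of the vectors $\mu_ie_1$.
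\item[(c)] We do not compute $c$, and our proof depends on the classification of finite simple groups. We do not know whether the hypothesis $b(G)\geqs c$ can be removed from Theorem~\ref{t:main}.
\end{itemize}
\end{rem*}

Let us outline the proof. Suppose that $t$ is much larger than $s$. If we replace one point in a base of size at most $s$ by a few points which determine it, then the new base must again contain a base of size at most $s$. This is the argument used by Tarski \cite{Tar} for irredundant generating sets of closure structures. Repeating it, we obtain a base of size at most $s$ whose points are all close to a given point, in the natural geometry on $\Om$. On the other hand, the solution of Pyber's conjecture tells us that $|G|$ is at least a high power of $|\Om|$. Comparing these two facts, we reduce to groups built from a small number of copies of an alternating or classical group, whose degree or dimension is $O(s)$.

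This does not yet bound $t$, as the example in (b) shows. Field automorphisms are also the source of long irredundant bases in \cite{GL,Mas}. We deal with them by passing to an abelian pointwise stabiliser. We then keep $s+1$ points of a long minimal base and replace most of the others by a few new points, chosen so that the $s+1$ points remain indispensable. For classical groups, the new points are found by the probabilistic method of Liebeck and Shalev \cite{LSh99}, applied over a subfield.

\medskip
\noindent\textbf{Organisation.} Section~\ref{s:prel} contains the results we quote and our general lemmas. In Section~\ref{s:red} we fix our working hypothesis and reduce to groups of affine, almost simple and product type. Affine groups are treated in Section~\ref{s:aff}. The other two types are treated together, in Section~\ref{s:alt} when the simple factors are alternating and in Section~\ref{s:cl} when they are classical. We complete the proof in Section~\ref{s:proof}.

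\medskip
\noindent\textbf{Notation.} All groups are finite, logarithms are to the base $2$, and the constants implied by the $O$-notation are absolute. We write $G_{(X)}$ for the pointwise stabiliser of a set $X$, and $\Fix(S)$ for the set of points fixed by a subgroup $S$. The \emph{rank} of an abelian group is its minimal number of generators. For classical groups we follow \cite{KL}.

\section{Preliminaries}\label{s:prel}

\subsection{Results from the literature}

We use Pyber's conjecture in the explicit form proved by Halasi, Liebeck and Mar\'oti.

\begin{thm}[\cite{HLM}]\label{t:hlm}
If $G$ is primitive of degree $n$, then $b(G)\leqs 2\log|G|/\log n+24$.
\end{thm}

Next we state Cameron's conjecture. The subspace actions that we need are listed in Section~\ref{ss:sub}.

\begin{thm}[see \cite{BLS}]\label{t:cam}
Let $L$ be an almost simple primitive group with socle $T$ and $b(L)>7$. Then, up to permutation isomorphism, either $T=A_m$ acts on subsets or partitions of $\{1,\ldots,m\}$, or $T$ is a classical group in a subspace action.
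\end{thm}

\begin{thm}[Liebeck and Saxl \cite{LSax}]\label{t:fpr}
Let $L$ be an almost simple permutation group whose socle is a transitive classical group over $\mathbb{F}_q$ of dimension at least $9$. Then each non-trivial element of $L$ fixes at most a proportion $4/(3q)$ of the points.
\end{thm}

The transitive case follows from the primitive one by passing to a maximal block system. The next result is also recorded in \cite[Section 5.2]{KL}.

\begin{thm}[Liebeck \cite{Lie}]\label{t:lie}
Let $F$ be a finite field and let $Q\leqs{\rm GL}_d(F)$ be quasisimple, absolutely irreducible and not realisable over a proper subfield. If $|Q/Z(Q)|\geqs|F|^{3d}$, then either $Q$ is a classical group with natural module $F^d$, or $Q=A_m$ with $m\in\{d+1,d+2\}$ and $F^d$ is the fully deleted permutation module over a prime field.
\end{thm}

We also recall that every chain of subgroups in $S_m$ has length at most $3m/2$ (see \cite{CST}), and that $|\Aut(Q)|\leqs|Q|^2$ if $Q$ is quasisimple, since $Q$ is $2$-generated. Note that a minimal base of size $t$ for $G$ yields a chain of subgroups of length $t$.

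\subsection{Substitution}

\begin{defn}
Let $G\leqs\Sym(\Om)$. A point $\omega$ is \emph{determined} by a subset $X$ of $\Om$ if $G_{(X)}$ fixes $\omega$. A subset is \emph{$r$-closed} if it contains every point that is determined by at most $r$ of its own points. We say that $\Sigma$ \emph{$r$-generates} $\Om$ if $\Om$ is the only $r$-closed subset containing $\Sigma$.
\end{defn}

The following lemma is Tarski's argument \cite{Tar}, in the form we require.

\begin{lem}\label{l:sub}
Let $s<t$ be consecutive members of $\M(G)$ with $t\geqs s+r$. If $\Sigma$ $r$-generates $\Om$, then $\Sigma$ contains a base of size at most $s$.
\end{lem}

\begin{proof}
We can list the points outside $\Sigma$ as $\omega_1,\ldots,\omega_N$, so that $\omega_i$ is determined by at most $r$ points of $\Sigma_{i-1}=\Sigma\cup\{\omega_1,\ldots,\omega_{i-1}\}$. Let $i$ be least such that $\Sigma_i$ contains a base of size at most $s$, and suppose that $i>0$. Replacing $\omega_i$ in this base by the points which determine it, we get a base in $\Sigma_{i-1}$ of size at most $s-1+r<t$. A minimal base inside it has size less than $t$, and hence at most $s$. This contradicts the choice of $i$.
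\end{proof}

\subsection{Product actions}\label{ss:prod}

Let $L\leqs\Sym(\Delta)$ and suppose that $G\leqs L\wr S_k$ has its product action on $\Om=\Delta^k$, where $k\geqs1$. Fix $\delta\in\Delta$ and put $\alpha=(\delta,\ldots,\delta)$. Given $\Gamma\subseteq\Delta$ with $\delta\in\Gamma$ and $|\Gamma|\geqs2$, let $\Sigma(\Gamma)$ be the set of points in $\Gamma^k$ that differ from $\alpha$ in at most one coordinate. Then $|\Sigma(\Gamma)|\leqs k|\Gamma|$, and $\Sigma(\Gamma)$ is $G_\alpha$-invariant if $\Gamma$ is $L_\delta$-invariant.

\begin{lem}\label{l:prod}
If $r\geqs1$ and $\Gamma$ $r$-generates $\Delta$ with respect to $L$, then $\Sigma(\Gamma)$ $(r+2)$-generates $\Om$.
\end{lem}

\begin{proof}
Let $X$ be an $(r+2)$-closed set containing $\Sigma(\Gamma)$. For $x\in\Delta$, let $x^{(i)}$ be the point obtained from $\alpha$ by changing the $i$th entry to $x$. Choose $\gamma\in\Gamma\setminus\{\delta\}$. An element fixing $\alpha$ and $\gamma^{(i)}$ fixes the $i$th coordinate. So if $x$ is determined by $y_1,\ldots,y_r$, then $x^{(i)}$ is determined by $\alpha,\gamma^{(i)},y_1^{(i)},\ldots,y_r^{(i)}$. It follows that $\Sigma(\Delta)\subseteq X$.

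Now suppose that $\beta$ differs from $\alpha$ on a set $I$ of at least two coordinates. Partition $I$ into non-empty sets $I_1$ and $I_2$, and let $\beta_l$ agree with $\beta$ on $I_l$ and with $\alpha$ elsewhere. An element fixing $\alpha$, $\beta_1$ and $\beta_2$ preserves $I_1$ and $I_2$, and hence fixes $\beta$. Therefore $\beta\in X$, by induction on $|I|$.
\end{proof}

\subsection{Abelian stabilisers}

The next lemma constructs a minimal base of intermediate size.

\begin{lem}\label{l:ab}
Let $G\leqs\Sym(\Delta)\wr S_k$ act on $\Om=\Delta^k$, let $s<t$ be consecutive members of $\M(G)$, and let $B$ be a minimal base of size $t$. Let $B_0\subseteq B$ and $B_0\subseteq D\subseteq\Om$, put $A=G_{(D)}$, and let $y$ be a positive integer. Assume that the following hold:
\begin{itemize}
\item[(a)] $A$ is abelian of rank at most $2k$;
\item[(b)] $A$ contains every element of $G_{(B_0)}$ whose image in $S_k$ is trivial;
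\item[(c)] if $S\leqs A$ and every prime divisor of $|S|$ exceeds $y$, then there is a subset $C$ of $\Fix(S)$ with $|C|\leqs y$ such that $A_{(C)}$ fixes $\Fix(S)$ pointwise.
\end{itemize}
Then $t\leqs s+|D|+2k(y+1)$.
\end{lem}

\begin{proof}
Let $B'\subseteq B$ be a minimal base for $A$. By (b), the pointwise stabiliser of $B_0\cup B'$ embeds in $S_k$. So we obtain a base for $G$ by adding at most $2k$ points of $B$, and the minimality of $B$ gives
\[
t\leqs|B_0|+|B'|+2k.
\]
We may therefore assume that $|B'|>s+2ky$.

For each $\beta\in B'$, choose $g_\beta\in A$ of prime order fixing $B'\setminus\{\beta\}$ pointwise. Then $g_\beta$ moves $\beta$, so none of these elements lies in the subgroup generated by the others. By (a), at most $2k$ of them have any given order. Hence there is a subset $B_1$ of $B'$, of size $s+1$, such that $g_\beta$ has order greater than $y$ for all $\beta\in B_1$.

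Put $S=\langle g_\beta:\beta\in B_1\rangle$ and take $C$ as in (c). Since $B'\setminus B_1\subseteq\Fix(S)$, an element of $A$ fixing $C\cup B_1$ pointwise must fix $B'$ pointwise. Thus $D\cup C\cup B_1$ is a base for $G$. If $\beta\in B_1$, then $\beta$ is the only point of this base that is moved by $g_\beta$. So a minimal base inside it contains $B_1$. Such a base has size greater than $s$, and we conclude that $t\leqs|D|+y+s+1$.
\end{proof}

\section{A reduction}\label{s:red}

Let $G\leqs\Sym(\Om)$ be primitive of degree $n$, let $s<t$ be consecutive members of $\M(G)$, and put
\[
b=b(G),\qquad \lambda=s/b\geqs1.
\]
We must show that $t=O(\lambda s)$ when $b$ is large. This is clear if $t\leqs s+20$. It also holds if $\log n<9\lambda^2$, because
\[
t\leqs\log|G|\leqs b\log n<9\lambda s
\]
in that case. So in Sections~\ref{s:red}--\ref{s:cl} we work under the following assumption.

\begin{hyp}\label{h:main}
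The base size $b$ exceeds a sufficiently large absolute constant, $t>s+20$ and $\log n\geqs9\lambda^2$.
\end{hyp}

In particular, $n\geqs b$ is large. If $\alpha\in\Om$, then Theorem~\ref{t:hlm} gives
\begin{equation}\label{e:large}
|G_\alpha|\geqs n^{b/2-13}\geqs n^{b/3}.
\end{equation}

\begin{lem}\label{l:size}
Suppose that $\Sigma$ is $G_\alpha$-invariant and $20$-generates $\Om$. If $|\Sigma|\leqs x\log n$, then
\[
\log x\geqs\frac{\log n}{6\lambda}\geqs\frac12\sqrt{\log n}.
\]
\end{lem}

\begin{proof}
By Lemma~\ref{l:sub}, $\Sigma$ contains a base of size at most $s$, so $|G_\alpha|\leqs|\Sigma|^s$. Now \eqref{e:large} gives $\log|\Sigma|\geqs(\log n)/(3\lambda)\geqs\sqrt{\log n}$. The result follows since $\log\log n\leqs\frac12\sqrt{\log n}$.
\end{proof}

\begin{lem}\label{l:comp}
Suppose that $G\leqs L\wr S_k$ acts on $\Om=\Delta^k$, and adopt the notation of Section~\ref{ss:prod}. Let $\Gamma$ be a set which contains $\delta$ and at least one other point, and which $18$-generates $\Delta$. Then the following hold:
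\begin{itemize}
\item[(i)] If $\Gamma$ is $L_\delta$-invariant, then $\log|\Gamma|\geqs(\log n)/(6\lambda)\geqs\frac12\sqrt{\log n}$.
\item[(ii)] $k\leqs6\lambda$ and $|L|\geqs|\Delta|^{b/3}$.
\item[(iii)] If $T\leqs L$ and $T^k\leqs G$, then $T$ has a base consisting of $\delta$ and at most $s/k$ other points of $\Gamma$.
\end{itemize}
\end{lem}

\begin{proof}
By Lemma~\ref{l:prod}, $\Sigma(\Gamma)$ $20$-generates $\Om$. Since $k\leqs\log n$, part (i) follows from Lemma~\ref{l:size}. Taking $\Gamma=\Delta$ in (i), we get $k\leqs6\lambda\leqs2\sqrt{\log n}$. Hence $k!\leqs n$ and $|G|\leqs|L|^kn$, so (ii) follows from \eqref{e:large}.

For (iii), Lemma~\ref{l:sub} provides a base for $G$ in $\Sigma(\Gamma)$ of size at most $s$. For some $i$, at most $s/k$ of its points have $i$th entry different from $\delta$. The $i$th entries form a base for $T$, because $T^k\leqs G$.
\end{proof}

\begin{prop}\label{p:types}
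One of the following holds:
\begin{itemize}
\item[(i)] $G$ is affine;
\item[(ii)] $T^k\leqs G\leqs L\wr S_k$ and $\Om=\Delta^k$, where $k\geqs1$ and $L\leqs\Sym(\Delta)$ is an almost simple primitive group with socle $T$. Moreover, either $T$ is alternating and $\Delta$ consists of subsets or partitions, or $T$ is classical in a subspace action.
\end{itemize}
\end{prop}

\begin{proof}
If $G$ is of almost simple or product type, then Lemma~\ref{l:comp}(ii) gives $b(L)\geqs b/3>7$, and (ii) follows from Theorem~\ref{t:cam}.

Suppose that $G$ is of neither type and is not affine. By the O'Nan--Scott theorem \cite{LPS}, the socle is $N=T^m$ with $T$ non-abelian simple, and there are two possibilities. Either $N_\alpha=1$, or $N_\alpha$ is a direct product of full diagonal subgroups, one for each part of a $G$-invariant partition of the simple factors into parts of size $j\geqs2$. In both cases $n\geqs|T|^{m/2}$.

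We claim that $m\leqs12\lambda$. If $N_\alpha=1$ or $j=2$, then $G$ preserves a product structure on $\Om$ with $m$ or $m/2$ coordinates, respectively, and Lemma~\ref{l:comp}(ii) applies.

Now assume that $j\geqs3$. Call $x\in N$ \emph{sparse} if it has fewer than $j/2$ non-trivial entries in each part. A coset of $N_\alpha$ contains at most one sparse element, so if $x$ is sparse, then an element of $G_\alpha$ fixes $\alpha^x$ if and only if it centralises $x$. Every point is of the form $\alpha^x$, where $x\in N$ has at most $j-1$ non-trivial entries in each part. Suppose that $x$ has at least two non-trivial entries. Since $\lceil(j-1)/3\rceil<j/2$, we can write $x=x_1x_2x_3$, where each $x_l$ is sparse and has fewer non-trivial entries than $x$. Then $\alpha^x$ is determined by $\alpha,\alpha^{x_1},\alpha^{x_2},\alpha^{x_3}$. By induction, the $G_\alpha$-invariant set
\[
\Sigma=\{\alpha^x:\text{$x$ lies in a simple factor of $N$}\}
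\]
$4$-generates $\Om$. As $|\Sigma|\leqs m|T|\leqs|T|\log n$, Lemma~\ref{l:size} gives $\log n\leqs6\lambda\log|T|$, and the claim follows.

Thus $m\leqs4\sqrt{\log n}$ and $m!\leqs n$. But then $|G|\leqs|\Aut(T)|^m\,m!\leqs n^5$, contrary to \eqref{e:large}.
\end{proof}

\section{Affine groups}\label{s:aff}

The following lemma is a weak form of the structure theorem of Liebeck and Shalev \cite{LSh02} for primitive linear groups with large base size. We include a proof.

\begin{lem}\label{l:lin}
Let $W$ be a finite vector space over $\mathbb{F}_p$ and let $J\leqs{\rm GL}(W)$ be irreducible and primitive. If $|J|\geqs|W|^{28}$, then $J$ has a quasisimple normal subgroup $Q$ with $|Q|\geqs|W|^5$.
\end{lem}

\begin{proof}
Let $K$ be maximal among the subfields of $\End(W)$ normalised by $J$. Put $J_0=C_J(K)$, $Z=J\cap K^\times$ and $h=\dim_KW$, so $|J:J_0|\leqs|K|$. If $N\leqs J_0$ is normal in $J$, then $W$ is a homogeneous $KN$-module by Clifford's theorem. The centre of the algebra generated by $K$ and $N$ is then a field normalised by $J$, so it equals $K$. Thus the irreducible $KN$-submodules of $W$ are absolutely irreducible, and $N\leqs Z$ if $N$ is abelian.

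By P.~Hall's theorem on groups of symplectic type, the Fitting subgroup $R$ of $J_0$ is a central product of $Z$ with extraspecial groups, and $|R:Z|\leqs h^2$. Let $Q_1,\ldots,Q_m$ be the components of $J_0$, and let $d_1\geqs\cdots\geqs d_m\geqs2$ be the dimensions over $K$ of their irreducible submodules. An irreducible submodule for the central product $Q_1\cdots Q_m$ is a tensor product, so $d_1\cdots d_m\leqs h$. Hence $m\leqs\log h$ and $\sum_{i\geqs2}d_i^2\leqs d_1\sum_{i\geqs2}d_i\leqs h$, which gives
\begin{equation}\label{e:others}
\prod_{i\geqs2}|Q_i|\leqs|K|^h=|W|.
\end{equation}

The group $J_0/Z$ acts faithfully on $F^*(J_0)=RQ_1\cdots Q_m$ and centralises $Z$. There are at most $(h^2)^{2\log h}\cdot h^2\leqs2^{6(\log h)^2}$ automorphisms of $R$ centralising $Z$, and $m!\leqs2^{(\log h)^2}$. Since $(\log h)^2\leqs2h$, we get
\[
|J|\leqs|K|^2\,2^{14h}\prod_{i}|Q_i|^2\leqs|W|^{16}\prod_i|Q_i|^2.
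\]
In view of \eqref{e:others}, it follows that $m\geqs1$ and $|Q_1|\geqs|W|^5$. Finally, $Q_1$ is normal in $J$ because it is larger than every other component.
\end{proof}

\begin{prop}\label{p:aff}
If $G$ is affine, then $t=O(\lambda s)$.
\end{prop}

\begin{proof}
Write $G=V{:}H$, where $H\leqs{\rm GL}(V)$ is irreducible over $\mathbb{F}_p$. Choose a decomposition $V=W_1\oplus\cdots\oplus W_k$ preserved by $H$, with $k\geqs1$ as large as possible. Then $H\leqs J\wr S_k$, where $J$ is the irreducible primitive group induced on $W=W_1$. We apply Lemma~\ref{l:comp} with $L=W{:}J$ and $\delta=0$. Since $u+v$ is determined by $0$, $u$ and $v$, every $J$-invariant subset of $W$ containing $0$ and a non-zero vector $3$-generates $W$.

We have $|J|\geqs|W|^{b/3-1}$, so we may take $Q$ as in Lemma~\ref{l:lin}. Then $W\cong U^e$ for some irreducible $\mathbb{F}_pQ$-module $U$. Put $F=\End_Q(U)$ and $d=\dim_FU$. Since $|F|^{d^2}\geqs|Q|\geqs|F|^{5de}$, we have $e\leqs d$ and Theorem~\ref{t:lie} applies to $Q\leqs{\rm GL}_d(F)$.

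\medskip
\noindent\textbf{Step 1.} \emph{$Q$ is classical.} Otherwise $Q=A_m$ and $F=\mathbb{F}_p$, with $m-2\leqs d\leqs\log n$. From $m!\geqs p^{5e(m-2)}$ we see that $m>6$ and $p^{2e}\leqs m$. Let $\Gamma$ be the union of the subspaces $[W,x]$, where $x$ runs through the $3$-cycles. Then $\Gamma$ is $J$-invariant and $|\Gamma|\leqs m^3p^{2e}\leqs m^4$. So $\log|\Gamma|=O(\log\log n)$, contradicting Lemma~\ref{l:comp}(i).

\medskip
\noindent\textbf{Step 2.} \emph{$kde=O(\lambda s)$.} Let $\Gamma$ be the union of the irreducible $Q$-submodules of $W$. There are at most $|F|^e$ of these, so $|\Gamma|\leqs|F|^{2d}$. As $n=|F|^{kde}$, Lemma~\ref{l:comp}(i) gives $ke\leqs12\lambda$. Next, we have $|Q|\geqs|F|^{d^2/4}$; this follows from $|Q|\geqs|F|^{5d}$ if $d\leqs20$, and from the order formulae otherwise. Since $|Q|\leqs|G|\leqs n^b$, we get $d\leqs4keb\leqs48s$. Hence $kde\leqs576\lambda s$.

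\medskip
\noindent\textbf{Step 3.} \emph{Bounding $t$.} We identify $F$ with the centre of the subalgebra of $\End(W)$ generated by $Q$. Then $J\leqs{\rm \Gamma L}_{de}(F)$. Let $B$ be a minimal base of size $t$, translated so that $0\in B$. Let $U_i$ be the $F$-span of the projection of $B$ to $W_i$, and put $I=\{i:U_i\neq0\}$.

Choose $B_0\subseteq B$ with $0\in B_0$ and $|B_0|\leqs kde+1$, so that the projection of $B_0$ spans $U_i$ for all $i$. Form $D$ by adding to $B_0$, for each $i\in I$, one non-zero vector from this projection to $W_i$. Then $A=G_{(D)}$ consists of the elements of $G_{(B_0)}$ which stabilise $W_i$ for all $i\in I$, so condition (b) of Lemma~\ref{l:ab} holds. An element of $A$ that is $F$-linear on each of these subspaces acts trivially on every $U_i$, and so it fixes $B$ pointwise. Therefore $A$ embeds in $\Aut(F)^k$ and (a) holds, with rank at most $k$.

Let $S\leqs A$, and let $\bar A$ be the group induced by $A$ on the subspace $\Fix(S)$. The Hall $p'$-subgroup of $\bar A$ is abelian and completely reducible, so it has a regular orbit. The Sylow $p$-subgroup has at most $p^k$ elements of order dividing $p$, so it has a base of size at most $k$. Thus (c) holds with $y=k+1$, and Lemma~\ref{l:ab} gives
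\[
t\leqs s+(kde+k+1)+2k(k+2).
\]
This is $O(\lambda s)$, by Step 2 and the bounds $k\leqs6\lambda\leqs6s$.
\end{proof}

\section{Alternating groups}\label{s:alt}

In this section we assume that case (ii) of Proposition~\ref{p:types} holds with $T=A_m$. Since $|L|\geqs|\Delta|^{b/3}$, the degree $m$ is large and $L\leqs S_m$.

\begin{prop}\label{p:sets}
If $\Delta$ consists of subsets, then $t\leqs6s$.
\end{prop}

\begin{proof}
Let $\Gamma$ consist of $\delta$ and its images under transpositions. Each $\beta\in\Delta$ is the image of $\delta$ under a product of $|\beta\setminus\delta|$ disjoint transpositions. If there are at least two of these, then we divide them into two non-empty sets, and we write $\beta_1$ and $\beta_2$ for the images of $\delta$ under the two partial products. Then
\[
\beta=(\delta\cap\beta_1\cap\beta_2)\cup(\beta_1\setminus\delta)\cup(\beta_2\setminus\delta),
\]
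and it follows by induction that $\Gamma$ $3$-generates $\Delta$.

By Lemma~\ref{l:comp}(iii), $T$ has a base consisting of $\delta$ and its images under at most $s/k$ transpositions. If five points were fixed by all of these transpositions, then three of them would lie in $\delta$ or three would lie outside $\delta$, and a $3$-cycle would fix the base. So $2s/k\geqs m-4\geqs m/2$. Since $G$ is isomorphic to a subgroup of $S_{km}$, we conclude that $t\leqs3km/2\leqs6s$.
\end{proof}

\begin{prop}\label{p:part}
The set $\Delta$ does not consist of partitions.
\end{prop}

\begin{proof}
Suppose that $\Delta$ is the set of partitions into $r$ parts of size $u$, where $m=ru$ and $r,u\geqs2$. Counting the partitions for which $u$ given disjoint $r$-sets are all transversals, we get
\[
|\Delta|\geqs(r!)^{u-1}\geqs r^{m/4}.
\]
So $m\leqs4\log n$. Also $m^m\geqs|L|\geqs r^{mb/12}$, whence $r\leqs m^{1/3}$ and $u\geqs5$.

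Write $\delta=\{P_1,\ldots,P_r\}$, and let $\Gamma$ be the set of images of $\delta$ under the permutations which move at most one point of each $P_i$. Then $\Gamma$ is $L_\delta$-invariant and $|\Gamma|\leqs u^rr!\leqs m^r$, so
\[
\log|\Gamma|=O\bigl((\log n)^{1/3}\log\log n\bigr).
\]
This will contradict Lemma~\ref{l:comp}(i), once we show that $\Gamma$ $4$-generates $\Delta$.

Let $\beta=\{P'_1,\ldots,P'_r\}\in\Delta$. By K\"onig's theorem, $\{1,\ldots,m\}$ is a disjoint union of common transversals $Y_1,\ldots,Y_u$ of $\delta$ and $\beta$. For $I\subseteq\{1,\ldots,u\}$, put $Y_I=\bigcup_{a\in I}Y_a$ and let $\beta_I\in\Delta$ have parts
\[
P_{I,i}=(P_i\setminus Y_I)\cup(P'_i\cap Y_I),\qquad1\leqs i\leqs r.
\]
Then $\beta_I\in\Gamma$ if $|I|\leqs1$, and $\beta_I=\beta$ if $|I|=u$.

Suppose that $|I|\geqs2$. As $u\geqs5$, we can write $I$ as a disjoint union of three proper subsets $I_1,I_2,I_3$ (possibly empty), each of size less than $u/2$. Let $g\in L$ fix $\delta$ and each $\beta_{I_l}$, and write $P_i^g=P_{\pi(i)}$. Since $P_{I_l,i}$ is the only part of $\beta_{I_l}$ containing more than half of $P_i$, the element $g$ maps $P_{I_l,i}$ to $P_{I_l,\pi(i)}$. Now
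\[
P_{I,i}=\Bigl(P_i\cap\bigcap_{l}P_{I_l,i}\Bigr)\cup\bigcup_l\,(P_{I_l,i}\setminus P_i),
\]
so $g$ fixes $\beta_I$. By induction on $|I|$, every $4$-closed set containing $\Gamma$ contains $\beta$, as required.
\end{proof}

\section{Classical groups}\label{s:cl}

We now assume that case (ii) of Proposition~\ref{p:types} holds with $T$ a classical group over $\mathbb{F}_q$. Let $V$ be the natural module, of dimension $d$ over $F$, where $|F|=q^2$ if $T$ is unitary and $|F|=q$ otherwise. As usual, $q$ is odd if $T$ is orthogonal and $d$ is odd.

\subsection{Subspace actions}\label{ss:sub}

The bounds $|\Delta|^{b/3}\leqs|L|\leqs|F|^{d^2+2}$ and $|\Delta|\geqs|F|^{1/2}$ show that $d$ is large. Hence $|L|\leqs|F|^{d^2}$. Put $L^0=L\cap{\rm PGL}(V)$. Then $L/L^0$ embeds in $\Aut(F)\times C_2$, and $|L^0:T|\leqs d$.

If $T$ is linear, then we equip $V$ with the zero form. After replacing subspaces by their orthogonal complements or annihilators if necessary, the subspace actions are as follows (see \cite[Sections 4.1 and 4.8]{KL}):
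\begin{itemize}
\item[(A)] $\Delta$ is an orbit of totally singular or non-degenerate $j$-spaces, with $1\leqs j\leqs d/2$.
\item[(B)] $T$ is linear and $\Delta$ is an orbit of pairs $\{U,W\}$ with $\dim U=j<d/2$ and $\dim W=d-j$, where $U\subseteq W$ or $V=U\oplus W$.
\item[(C)] $q$ is even, and either $T$ is orthogonal and $\Delta$ is the set of non-singular $1$-spaces, or $T$ is symplectic and $\Delta$ is an orbit of quadratic forms polarising to the symplectic form. Here we put $j=1$.
\end{itemize}
Since $d$ is large, the formulae for the degrees give $|\Delta|\geqs|F|^{jd/5}$ in every case. Therefore $d^2\geqs jdb/15$, and so
\begin{equation}\label{e:j}
j\leqs\frac{15d}{b}\leqs\frac{d}{100}.
\end{equation}

We note two further facts. First, every subspace of $V$ of codimension at least $5$ is fixed pointwise by a non-trivial element of $T$. We can take a transvection, or in the orthogonal case a Siegel transformation defined by a totally singular $2$-space orthogonal to the given subspace. Likewise, if $T$ is linear and we are given subspaces of $V$ and $V^*$, each of codimension at least $2$, then some transvection fixes both of them pointwise. Second, in the symplectic case of (C), any two members of $\Delta$ differ by the square of a linear functional. An element of $T$ fixing one of them fixes the other if and only if it fixes this functional.

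\subsection{Bounding the dimension}

\begin{lem}\label{l:dim}
We have $kd\leqs2s$ and $j\leqs30\lambda$.
\end{lem}

\begin{proof}
The second bound follows from the first and \eqref{e:j}. In case (C), the facts above show that a base for $T$ has at least $d-4$ points. So Lemma~\ref{l:comp}(iii) with $\Gamma=\Delta$ gives $s/k\geqs d-5\geqs d/2$.

We treat (A) and (B) together, with the following conventions. In case (B), we work in $V\oplus V^*$ with its natural pairing, and we identify $\{U,W\}$ with the direct sum of $U$ and the annihilator of $W$. All subspaces are understood to be sums of a subspace of $V$ and a subspace of $V^*$, all linear maps respect these two summands, and a form means a pairing between them. In both cases, $L$ acts on subspaces and preserves sums and intersections. By \eqref{e:j} and Witt's lemma, $\Delta$ consists of all the subspaces isometric to $\delta$.

A \emph{hyperbolic space of rank $e$} is an orthogonal sum of $e$ hyperbolic planes. In case (B) this is a pair of $e$-spaces in perfect duality, and in the linear case of (A) we take it to mean any $e$-space. We use the following standard fact: every form of the relevant kind on the vector space $\delta$, degenerate or not, is the pullback of the form on a hyperbolic space of rank $2j$ under some injective linear map.

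If $\delta$ is non-degenerate, let $E$ be the orthogonal sum of six copies of $\delta$. Otherwise let $E$ be hyperbolic of rank $2j$. Then $E$ contains a hyperbolic subspace of rank $2j$, and it is spanned by at most six subspaces isometric to $\delta$.

Fix a hyperbolic subspace $Y$ of rank $20j$ containing $\delta$. Define the \emph{cost} of a subspace $P$ to be $\dim((P+Y)/Y)$, and let $\Gamma$ be the set of members of $\Delta$ of cost at most $1$. We claim that $\Gamma$ $16$-generates $\Delta$.

Let $\beta\in\Delta$ have cost at least $2$, and write $\beta=P_1+P_2$, where $P_1$ and $P_2$ have smaller cost. There are subspaces $E_1,E_2$ of $Y$, isometric to $E$, such that $\beta+E_1+E_2$ is an orthogonal direct sum. Indeed, in the linear case of (A) we choose them in a complement to $\beta\cap Y$ in $Y$. In the other cases, $Y\cap\beta^\perp$ contains a hyperbolic subspace of rank $12j$, and the non-degenerate space $E\perp E$ embeds in this.

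Let $i,l\in\{1,2\}$ and choose a linear surjection $\rho:\beta\to P_i$. By the fact above, there is an injective linear map $\theta:\beta\to E_l$ such that the pullbacks of the forms under $\rho$ and $\theta$ add up to the form on $\beta$. So the image $\gamma_{il}$ of $\rho+\theta$ lies in $\Delta$, and $\gamma_{il}+E_l=P_i+E_l$. In particular, $\gamma_{il}$ has the same cost as $P_i$. Now
\[
\beta=(\gamma_{11}+\gamma_{21}+E_1)\cap(\gamma_{12}+\gamma_{22}+E_2),
\]
and each $E_l$ is spanned by at most six members of $\Delta$ of cost $0$. Thus $\beta$ is determined by at most $16$ points of smaller cost, and the claim follows by induction.

By Lemma~\ref{l:comp}(iii), $T$ has a base consisting of $\delta$ and at most $s/k$ points of cost at most $1$. The members of this base span a subspace of dimension at most $40j+s/k$. No non-trivial element of $T$ fixes this subspace pointwise, so $40j+s/k\geqs d-4$. Finally, \eqref{e:j} gives $s/k\geqs d/2$.
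\end{proof}

The next lemma uses chains of spaces of linear maps, as in \cite{KRD}.

\begin{lem}\label{l:height}
Every subset $X$ of $\Delta$ contains a subset of size at most $2d(j+1)$ with the same pointwise stabiliser in $L^0$.
\end{lem}

\begin{proof}
First assume that $X$ is a set of $j$-spaces, with span $U$. Choose a basis of $U$ in which each vector lies in a member of $X$, and select one such member for each basis vector. The linear maps $U\to V$ which send each selected member into itself form a vector space of dimension at most $dj$. If one of these maps does not preserve some member of $X$, then we select that member too, and the dimension drops. We stop with at most $d(j+1)$ members, and these have the required property.

In case (B), we apply this argument in $V$ and in $V^*$. If $X$ is a non-empty set of quadratic forms, then we select one of them, together with at most $d$ others whose associated functionals span the same space as those of all the forms in $X$. This suffices, since $L^0=T$ in this case.
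\end{proof}

\subsection{Field automorphisms}

\begin{lem}\label{l:field}
Let $A$ be an abelian subgroup of $L$ which fixes some base for $T$ pointwise. Let $S\leqs A$ have odd order, with $S\cap L^0=1$. Then there are points $\omega_1,\ldots,\omega_d\in\Delta$ whose pointwise stabiliser in $A$ is exactly $S$.
\end{lem}

\begin{proof}
The group $S$ lies in ${\rm P\Gamma L}(V)$ and embeds in $\Aut(F)$, so it is cyclic. Let $F_0$ be its fixed field and write $q=q_0^{|S|}$. Since the norm map from $F$ to $F_0$ is onto, a generator of $S$ lifts to a semilinear map of the same order. The fixed vectors of this map form an $F_0$-space $V_0$ with $V=F\otimes_{F_0}V_0$. By Hilbert's Theorem 90, a scalar multiple of the form on $V$ restricts to a form of the same kind on $V_0$. Let $T_0\leqs T$ be the corresponding simple classical group over $\mathbb{F}_{q_0}$. This is the last term of the derived series of $C_T(S)$, so it is normalised by $A$.

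We claim that $C_L(T_0)=S$. An element centralising $T_0$ centralises the corresponding quasisimple group of matrices. It cannot interchange $V$ and $V^*$, because ${\rm SL}_d(F_0)$ contains matrices of trace zero whose inverses have non-zero trace. So it is induced by a semilinear map. The associated field automorphism fixes the traces of all these matrices, and the traces generate $F_0$. After multiplying by an element of $S$, we may therefore assume that the map is linear, and then it is scalar by Schur's lemma. This proves the claim.

It follows that $AT_0/S$ is almost simple, with socle isomorphic to $T_0$. By hypothesis, some point $\omega$ is fixed by $A$ and moved by $T_0$. The orbit $\Lambda=\omega^{T_0}$ is $A$-invariant and is fixed pointwise by $S$, and $AT_0/S$ acts faithfully on it. By Theorem~\ref{t:fpr}, each element of $A\setminus S$ fixes at most a proportion $4/(3q_0)$ of the points of $\Lambda$. Also $A\cap T=1$, so $|A|\leqs|{\rm Out}(T)|\leqs2d\log q$ and thus $|A:S|\leqs2d\log q_0$.

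Choose $\omega_1,\ldots,\omega_d\in\Lambda$ uniformly and independently at random. The probability that they are all fixed by some element of $A\setminus S$ is at most
\[
2d\log q_0\cdot\Bigl(\frac{4}{3q_0}\Bigr)^d.
\]
This is less than $1$ for all $q_0\geqs2$, because $d$ is large.
\end{proof}

\begin{prop}\label{p:cl}
If $T$ is classical, then $t=O(\lambda s)$.
\end{prop}

\begin{proof}
Let $B$ be a minimal base of size $t$ and fix $\beta\in B$. By Lemma~\ref{l:height}, there is a subset $B_0$ of $B$, with $\beta\in B_0$ and $|B_0|\leqs2kd(j+1)+1$, such that for each $i$ the $i$th entries of $B_0$ and of $B$ have the same pointwise stabiliser in $L^0$. These entries form a base for $T$, since $T^k\leqs G$. In particular, they are not all equal.

Form $D$ by adding to $B_0$, for each $i$, a point obtained from $\beta$ by changing its $i$th entry to a different $i$th entry of a point in $B_0$. Then
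\[
A=G_{(D)}=G_{(B_0)}\cap L^k,
\]
so condition (b) of Lemma~\ref{l:ab} holds. An element of $A\cap(L^0)^k$ fixes $B$ pointwise, and hence it is trivial. Thus $A$ embeds in $(L/L^0)^k$ and (a) holds.

We verify (c) with $y=d$. Let $S\leqs A$ be such that every prime divisor of $|S|$ exceeds $d$. Write $A_i$ and $S_i$ for the projections of $A$ and $S$ to the $i$th factor of $L^k$. Then $A_i$ is abelian and fixes a base for $T$ pointwise. Since $A_i\cap T=1$ and $|L^0:T|\leqs d$, we have $S_i\cap L^0=1$. So Lemma~\ref{l:field} provides points $\omega_{i1},\ldots,\omega_{id}$ whose pointwise stabiliser in $A_i$ is $S_i$. Put
\[
C=\{(\omega_{1l},\ldots,\omega_{kl}):1\leqs l\leqs d\}\subseteq\Fix(S).
\]
Then $A_{(C)}\leqs S_1\times\cdots\times S_k$, and this group acts trivially on $\Fix(S)=\prod_i\Fix(S_i)$.

Now Lemma~\ref{l:ab} gives
\[
t\leqs s+\bigl(2kd(j+1)+k+1\bigr)+2k(d+1),
\]
and this is $O(\lambda s)$ by Lemma~\ref{l:dim}.
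\end{proof}

\section{Proof of Theorem~\ref{t:main}}\label{s:proof}

Let $G$ be primitive with $b(G)$ sufficiently large, let $s<t$ be consecutive members of $\M(G)$, and put $\lambda=s/b(G)$. As explained at the start of Section~\ref{s:red}, either $t=O(\lambda s)$ or Hypothesis~\ref{h:main} holds. In the latter case, the possibilities for $G$ are given by Proposition~\ref{p:types}, and Propositions~\ref{p:aff}, \ref{p:sets}, \ref{p:part} and~\ref{p:cl} show that $t=O(\lambda s)$ once again. So Theorem~\ref{t:main} holds for any $c$ that exceeds both the implied constant and the required lower bound on $b(G)$.

Finally, if $G$ is primitive and $\M(G)=\{s,t\}$ with $c\leqs s<t$, then $b(G)=s$ and Theorem~\ref{t:main} gives $t\leqs cs$. This proves Corollary~\ref{c:main}. \qed

\end{document}
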